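\documentclass[prl, twocolumn]{revtex4-2}
\usepackage{amsmath, amssymb}
\renewcommand{\section}[1]{{\par\it #1.---}\ignorespaces}

\begin{document}
\title{Continuity of the Quantum Phase Transitions in the Antiferromagnetic Ising Chain with Transverse and Longitudinal Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The antiferromagnetic Ising chain in transverse and longitudinal fields has no known exact solution, and numerical studies disagree about its quantum phase transitions (QPTs). Is the ordering transition of mixed order, and is another transition hidden inside the ordered phase? We prove that both answers are negative, for all couplings and every nonzero transverse field. The staggered magnetization $m$, the uniform magnetization and the first derivatives of the ground-state energy are H\"older continuous everywhere, and the bulk correlation function has no jump at the transition. Wherever $m>0$, the energy is infinitely differentiable, and the gap and inverse correlation length are at least a constant times a fixed power of $m$. The proof renormalizes crossing probabilities of space-time N\'eel domains without any symmetry between space and time.
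\end{abstract}
\maketitle

\section{Introduction}
Much of the theory of critical phenomena rests on two exact solutions, those of the planar Ising model \cite{Onsager} and of the Ising chain in a transverse field \cite{Pfeuty}. A longitudinal field spoils both. In an antiferromagnet it does not remove the transition, because translation by one site can still be broken spontaneously. The mixed-field antiferromagnetic chain is thus one of the simplest unsolved models with a quantum phase transition (QPT), and it has been realized with cold atoms \cite{Simon}.

Its phase diagram has been disputed. Early numerical work found a single continuous transition \cite{Sen, Ovchinnikov}. Lajk\'o and Igl\'oi later reported a mixed-order transition, at which the bulk correlation function jumps while the correlation length diverges \cite{Lajko}. A fidelity study proposed an additional disordered phase \cite{Bonfim}. Yang and Luo, from a pattern decomposition of an eight-site ring, proposed a hidden QPT or crossover between two antiferromagnetic regimes \cite{Yang}. Rigorous methods cover zero longitudinal field \cite{Pfeuty, BG}, perturbative regimes \cite{BKU}, and transverse fields larger than the coupling, where the inequality of Ref.~\cite{DSS} applies. For the classical antiferromagnet there are at most two extremal states in the plane \cite{GH}, and order was recently shown to survive a small field at every subcritical temperature \cite{JL}. None of these rigorous results gives the order of the QPT in a longitudinal field.

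Here we prove that the chain has no first-order or mixed-order QPT, and that its entire N\'eel phase is gapped and smooth. We follow the strategy developed for random-cluster and loop models by Duminil-Copin and coworkers \cite{DST, DGPS}, in particular the strip densities and the pushing of boundary conditions of Ref.~\cite{DT}. Those proofs use a lattice rotation, which a quantum chain lacks. Our main task is to replace it. We let the model choose the aspect ratio at each scale, as has been done for oriented percolation \cite{DTT}, and control this ratio by reflections alone.

\section{Model and Method}
With the transverse field as the unit of energy,
\begin{equation}
\hat H=\sum_j\left(J\hat\sigma^z_j\hat\sigma^z_{j+1}-h\hat\sigma^z_j-\hat\sigma^x_j\right),\quad J\ge0,\ h\in\mathbb R .
\end{equation}
Let $\varepsilon(J,h)$ be the ground-state energy per site. In the variables $\hat s_j=(-1)^j\hat\sigma^z_j$ the N\'eel configurations $|\pm\rangle$ are constant, and the model is a ferromagnet in a staggered field. Let $\hat H_n^\pm$ describe the sites $|j|<n$ with $s_{-n}=s_n=\pm1$ frozen, and put
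\begin{equation}
\langle s_0\rangle_n^\pm=\frac{\langle\pm|e^{-n\hat H_n^\pm}\hat s_0e^{-n\hat H_n^\pm}|\pm\rangle}{\langle\pm|e^{-2n\hat H_n^\pm}|\pm\rangle}.\label{box}
\end{equation}
The boundary influence is $m_n=(\langle s_0\rangle_n^+-\langle s_0\rangle_n^-)/2$. By property (P2) below, $\langle s_0\rangle^\pm_n$ converges monotonically to a limit $M\pm m$. The ground states of $\hat H_n^\pm$ have the same limit, with $\langle\hat\sigma_j^z\rangle\to M\pm(-1)^jm$. So $M$ and $m\ge0$ are the uniform and staggered magnetizations.

By the Trotter formula, Eq.~(\ref{box}) is the $N\to\infty$ limit of an expectation in a classical Ising model on $\mathbb Z\times N^{-1}\mathbb Z$, with $\pm$ spins on the boundary of $\Lambda_n=[-n,n]^2$. The couplings are $J/N$ in space and $\frac12\ln\coth(1/N)$ in time, and the field is $(-1)^jh/N$. At the center of each face we add an independent fair spin, adjacent to the four corners. This changes no expectation but makes the graph a triangulation. Hence a rectangle has either a horizontal $+$ crossing or a vertical $-$ crossing, and never both. We call the signs colors.

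Constants $C,c>0$ depend only on a bound for $J+|h|$. Numbered constants and exponents are absolute. None depends on $N$. We use four standard properties.

(P1) \emph{Symmetry.} Reflections in lattice lines and the time step are symmetries. The space step $\mathbf e$ is a \emph{reversing} symmetry, meaning that it must be accompanied by an exchange of colors. If $\rho$ is the reflection in a lattice line, then $g=\mathbf e\rho$ is reversing. If $\mathbf e$ is normal to the line, $g^{-1}=g$. Otherwise $g^{\pm1}$ is $\rho$ followed by the shift $\pm\mathbf e$.

(P2) \emph{Monotonicity} \cite{FKG}. A \emph{pinning} declares each site to be $-$, free, or $+$. The measure increases stochastically with the pinning, in this order. Under every pinning, increasing events are positively correlated (FKG).

(P3) \emph{Painting.} Fix the spins outside a region, and reveal within it the $-$ clusters that meet a set $X$. These clusters are bordered by $+$ spins. The law of the unrevealed spins is therefore unchanged if we paint the clusters $+$, after which all of $X$ is pinned $+$. The same holds with the colors exchanged.

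(P4) \emph{Finite energy.} If three consecutive unit time segments at one position are free, the middle one is entirely of a given color with probability at least $c$. Indeed, given all other spins, their law has a density at least $e^{-6(2J+|h|)}$ relative to a two-state Markov bridge with flip rate one.

\section{Domain Properties}
In Lemmas 1--5, $(x,y)$ are lattice coordinates and \emph{either one} may be time. Thus $\mathbf e=(1,0)$ or $(0,1)$, and each statement holds in both orientations.

Pin the base $[0,a]\times\{0\}$ to $+$, leave $[0,a]\times(0,T)$ free, and pin everything else to $-$. A \emph{finger} is a $+$ path from the base to row $b$. Let $\phi(a,b)$ be its probability in the increasing limit $T\to\infty$, minimized over the position of the base, or equivalently over the color. Separating $k$ copies by $-$ pins gives
\begin{equation}
1-\phi(k(a+2),b)\le[1-\phi(a,b)]^k.\label{boost}
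\end{equation}
The width that we associate with the height $b$ is
\begin{equation}
A(b)=\min\{a\ge1:\phi(a,b)\ge3/4\}.
\end{equation}
It is finite and nondecreasing. Two facts follow from (P2).

(F1) A rectangle of width at least $A(b)$ and height $b$, with top and bottom pinned to one color, is crossed vertically by that color with probability at least $3/4$, whatever the spins outside.

(F2) For any position and color, the finger probability with parameters $(a,b+1)$ is at most $\phi(a+1,b)$. Widening or raising the base by one step absorbs the shift $\mathbf e$.

Our first lemma is a form of the symmetric-domain argument of Smirnov and of Ref.~\cite{BDC} that allows $g^2\ne1$. Two sets \emph{touch} if they meet or are adjacent.

\textbf{Lemma 1.} \emph{Let $K_1,K_2$ be finite connected sets with union $K$. Let $g$ be a reversing symmetry such that each $gK_i$ touches both $K_1$ and $K_2$. Call the finite components of the complement of $K\cup gK$, or of $K\cup g^{-1}K$, holes. Suppose that $K$ is pinned $+$ and that no hole touching both $K_i$ contains a $-$ pin. Then, with probability at least $1/2$, a $+$ path with all interior sites in one hole joins $K_1$ to $K_2$.}

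\emph{Proof.} Let $p_\pm$ be the probability of such a path when $K$ is $+$, the holes of $K\cup g^{\pm1}K$ are free, and all else is $-$. By (P2) it suffices to show $p_++p_-\ge1$.

The set $K\cup gK$ with its holes filled is simply connected. If the connection defining $p_+$ fails, a connected set of $-$ sites separates $K_1$ from $K_2$ within this set, since minimal cuts are connected through triangles \cite{Timar}. Each $gK_i$ links $K_1$ to $K_2$ and so meets the separator. Hence a $-$ path with interior sites in a hole joins $gK_1$ to $gK_2$. This event becomes more likely if $K\cap gK$ is repinned to $-$. Applying $g^{-1}$ shows that its probability is then $p_-$. $\square$

\textbf{Lemma 2.} \emph{Let $A'$ be the function $A$ of the other orientation. For $b\ge8$,}
\begin{equation}
A(2b)\le2^{13}A(b),\qquad A'(A(b)+2)\ge b-1.\label{double}
\end{equation}

\emph{Proof.} Put $a=A(b)$ and $d=\lfloor b/2\rfloor$. Take the half-strip of width $3a+6$, with $T\to\infty$, and the windows $W_1=[1,a+1]$, $W_2=[a+3,2a+3]$, $W_3=[2a+5,3a+5]$. With probability at least $9/16$, the leftmost and rightmost vertical $+$ crossings $\gamma_1,\gamma_2$ of $[1,3a+5]\times[0,b]$ lie over $W_1$ and $W_3$. Condition on them, and let $K$ be their union with the base between them.

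Let $g=\mathbf e\rho$, with $\rho$ the reflection in row $b$. Each of $K\cup g^{\pm1}K$ is a circuit with unrevealed interior. Let $\nu_\pm$ be the measure there with $K$ pinned $+$ and $g^{\pm1}K$ pinned $-$. The conditional law dominates both, and $g^{-1}$ carries $\nu_+$ to $\nu_-$. So either a $+$ path joins $K$ to row $b+d$ with $\nu_+$-probability at least $1/2$, or the $-$ cluster of $g^{-1}K$ stays above row $b-d$ with $\nu_-$-probability at least $1/2$.

In the second case the border of that cluster contains a $+$ path from $\gamma_1$ to $\gamma_2$ in $y\ge b-d$. Such a path therefore exists with conditional probability at least $1/2$. Within $W_2\times[b-d,T)$, paint the $-$ clusters of the base. By FKG, at the cost of a further factor $3/4$, a finger rises from this base to row $2b-d\ge b+d$. Either the path itself reaches row $b+d$, or the finger meets it and uses no painted site after the last meeting.

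In both cases $\phi(3a+6,b+d)\ge27/128>1/5$. Equation (\ref{boost}) with $k=7$ gives $A(b+d)\le77A(b)$, and two such steps give the first inequality.

For the second, pin the top and bottom of $[-1,a+1]\times[0,b]$ to $+$ and its sides to $-$. If $A'(a+2)\le b-2$, then (F1) gives probability at least $3/4$ both to a vertical $+$ crossing and to a horizontal $-$ crossing. These events are disjoint, a contradiction. $\square$

A \emph{source} of half-length $\ell$ is the segment $[-\ell,\ell]\times\{0\}$ pinned to $+$, in the following surroundings. The sites of $\{y>1\}\cup([-\ell,\ell]\times(0,1])$ with $|x|,y<T$ are free, and all others are $-$. Row 1 thus contains a left and a right $-$ wall. The recess of one step will absorb the shift $\mathbf e$.

\textbf{Lemma 3.} \emph{If $1\le\ell\le A(b)/600$, the cluster of the source avoids row $b+1$ with probability at least $1/10$, for every $T$, position and color.}

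\emph{Proof.} Let $p$ be the probability that the cluster reaches $|x|=17\ell$. We first show $p\le4/5$. By reflection, with probability at least $p/2$ the cluster contains a path to $x=7\ell$ within $|x|\le7\ell$. Translate the pinning by $(-4\ell,0)+\mathbf e$ and exchange colors. The new pinning lies above the original one. So in the original measure, with probability at least $p/2$, a $-$ path joins the left wall to the axis $x=2\ell$ within $x\ge-11\ell$, staying in $y>1$ after its first site.

Condition on the outermost such path $K_1$ in $y\le T+1$. It starts at some $(x_0,1)$ and meets the axis only at its end, and only sites on its outer side have been revealed. Let $K_2=[2\ell,4\ell-x_0]\times\{1\}$, which is part of the right wall. Let $g=\mathbf e\rho$, with $\rho$ the reflection in the axis. Each $\rho K_i$ shares a lattice site with both $K_1$ and $K_2$, so each $gK_i$ touches both.

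Continue $K_1$ vertically to infinity, downward from its start and upward from its end. The sets $K\cup g^{\pm1}K$ meet each added ray at most in its first site, so no hole meets the continued curve. A hole touching $K_2$ therefore contains no revealed site. Holes also miss the source, since they lie in $y>0$. By Lemma 1 with colors exchanged, the two walls are joined by a $-$ path in $|x|\le16\ell$ with conditional probability at least $1/2$. This path encloses the source. Hence $1-p\ge p/4$, as claimed.

Now paint the $+$ clusters of $\{|x|\ge17\ell\}$. By (F2), the probability that the source reaches row $b+1$ but not $|x|=17\ell$ is at most $\phi(35\ell,b)$. This is at most $1/10$, since otherwise Eq.~(\ref{boost}) with $k=14$ would give $A(b)\le518\ell$. The lemma follows from $1/5-1/10=1/10$. $\square$

We next make $x$ periodic with a large even period $L$. A \emph{mixed strip} of height $Y$ has rows $0$ and $Y$ pinned to opposite colors.

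\textbf{Lemma 4.} \emph{Let $b\ge8$, $A(b)\ge4800$ and $Y\le16b$. In a mixed strip with $L$ large, the cluster of a given boundary row fails to advance $4b$ rows with probability at least $e^{-C_1L/A(b)}$.}

\emph{Proof.} Let the given row be row 0, with color $-$. We prove a bound of this form for avoiding row $\lfloor Y/2\rfloor+b+1$. On that event, painting the $-$ clusters of the avoided row leaves the cluster of row 0 unchanged, so the step can be iterated. Three steps lead from $16b$ to at most $4b$.

By (P2) we may take $Y=2k+1$. Put $\ell=\lfloor A(b)/2400\rfloor$. Say that a segment of row $k$ of length $\ell$ is \emph{hit} if some $+$ path from row $Y$ first meets row $k$ in it.

Suppose that every such segment is hit with probability at most $1/2$. The reflection $y\to Y-y$, composed with $\mathbf e$ if $\mathbf e=(1,0)$, is a reversing symmetry of the strip. So each segment of row $k+1$ is hit from below by $-$ with probability at most $1/2$. By FKG, none is hit with probability at least $2^{-\lceil L/\ell\rceil}$, which suffices.

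Otherwise some segment, and every even translate of it, is hit with probability above $1/2$. Let $I=[x_0-\ell,x_0+\ell]\times\{k\}$. With probability at least $1/4$, segments on both sides of $I$ within $|x-x_0|\le4\ell$ are hit. In the region $y>k$, paint the $-$ clusters of $\{y\le k+1,\ |x-x_0|>4\ell\}$ and of the column opposite $x_0$. The two hitting paths shield $I$ from the former clusters. The latter reach $I$ with probability tending to zero as $L\to\infty$, since the strip has fixed height.

So with probability at least $1/5$ no painted site is adjacent to $I$. The painted law dominates that of a $-$ source of half-length $4\ell$. By Lemma 3, with total probability at least $1/50$, no $-$ path runs from $I$ through $y>k$ to row $k+b+1$. These events are increasing. Covering row $k$ by translates of $I$ and using FKG gives the bound $50^{-\lceil L/2\ell\rceil}$. $\square$

Now pin both boundary rows to $-$. Let $q_L(Y)$ be the probability that a $+$ circuit winds around the strip, maximized over the position of the strip. Define
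\begin{equation}
\tau(Y)=\limsup_{L\to\infty}\frac{-\ln q_L(Y)}{L},\qquad \tau=\inf_Y\tau(Y).
\end{equation}
By (P2), $\tau(Y)$ is nonincreasing. It measures the cost per unit length of a band of the opposite N\'eel domain.

\textbf{Lemma 5.} \emph{(a) For $b$ as in Lemma 4,}
\begin{equation}
\tau(8b)\le\tau(16b)+2C_1/A(b).\label{rec}
\end{equation}
\emph{(b) Let $w=A(20b)+2$. In the box $B=[-3w,3w]\times[-10b,10b]$ with $-$ boundary, a $+$ circuit surrounds $(-w,w)\times(-b,b)$ with probability at least $(3/4)^4e^{-12w\tau(8b)}$.}

\emph{(c) In a rectangle whose boundary has one color, lattice sites $u,v$ are joined by the other color with probability at most $e^{-\tau|x_u-x_v|}$.}

\emph{Proof.} (a) Start from a winding $+$ circuit between the $-$ rows $0$ and $16b$. Paint the cluster of row 0. By Lemma 4, at the cost $e^{-C_1L/A(b)}$ the cluster of row $16b$ avoids row $12b$, so that a $+$ circuit winds in $y\ge12b$. Condition on those rows. At the same cost, no $+$ path joins row $12b$ to row $8b$. Painting the $+$ clusters of row $8b$ now leaves the circuit intact. Hence $q_L(8b)\ge e^{-2C_1L/A(b)}q_L(16b)$.

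(b) Pin rows $\pm10b$ to $-$, and tile the strip by $r=L/6w$ copies of $B$. Let $E$ be the event that $[-2w,2w]\times[b,10b]$ and its mirror image in $y=0$ both have horizontal $+$ crossings. By (P2), $E$ holds in all copies with probability at least $q_L(8b)^2$. By (F1), at the cost $(3/4)^{2r}$, vertical $-$ crossings also occur in both windows $2w<|x|<3w$ of each copy. Painting the $+$ clusters of the columns between the copies then preserves all the events $E$. Thus the probability $P(E)$ in $B$ with $-$ boundary obeys
\begin{equation*}
P(E)^r\ge(3/4)^{2r}q_L(8b)^2 .
\end{equation*}
Letting $L\to\infty$ gives $P(E)\ge(3/4)^2e^{-12w\tau(8b)}$. In $B$, paint the $-$ clusters of rows $\pm10b$ within $|x|\le2w$. They determine $E$. On $E$, by (F1), the two horizontal crossings are linked in both windows $w\le|x|\le2w$ with probability at least $(3/4)^2$. This gives the circuit.

(c) Let $p$ be the probability and $d=|x_u-x_v|>0$. Place the rectangle in a strip with the same boundary color, and reflect the connection repeatedly in the columns through its ends. By FKG, $q_L(Y)\ge\delta p^{L/d}$, where the cost $\delta$ of closing the circuit does not depend on $L$. Hence $p\le e^{-\tau d}$. $\square$

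We now return to the physical units of $\Lambda_n$. The product $\tau A$ does not depend on this choice.

\textbf{Proposition.} \emph{There is $\alpha>0$ such that, for all $n$ and $N$, either (I) $\tau\ge n^{-1/2}$ in both orientations, or (II) the classical model has $m_n\le Cn^{-\alpha}$.}

\emph{Proof.} Put $a_j=A(2^j)$. By (P4) and Eq.~(\ref{boost}), $a_3\le C$ in both orientations. The two inequalities (\ref{double}) then give
\begin{equation}
c\,2^{j/13}\le a_j\le C\,2^{13j}\qquad(j\ge j_0),
\end{equation}
where $j_0\le C$ is also chosen so that $a_{j_0}\ge4800$.

Call $j\ge j_0$ \emph{good} if $a_i\ge2^{(i-j)/26}a_j$ for all $i\ge j$. We count good scales as in Pliss's lemma. The quantity $z_j=\min_{i\ge j}(\log_2a_i-i/26)$ satisfies $z_{j_0}\le C$ and $z_k\ge k/26-C$. It increases from $j$ to $j+1$ only if $j$ is good, and then by at most 13. So at least $k/338-C$ scales $j<k$ are good.

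We may assume that $n$ is large. Take the largest $k$ with $C2^{13k}\le n^{1/2}$. If (I) fails in some orientation, then $\tau<1/a_k$ there. For each good $j<k$, summing Eq.~(\ref{rec}) gives
\begin{equation*}
\tau(2^{j+3})\le\tau+2C_1\sum_{i\ge j}a_i^{-1}\le C_2/a_j .
\end{equation*}
By Lemmas 2 and 5(b), the circuit at height $b=2^j$ has probability at least some $c_3>0$, whatever the spins outside its box $B$. All these boxes lie in $\Lambda_n$. By goodness and Lemma 2, the annuli at good scales differing by at least some $C_4$ are disjoint.

Expose these annuli from the outside, in $\Lambda_n$ with $-$ boundary. The probability that no $+$ circuit surrounds the origin is at most $C(1-c_3)^{k/(338C_4)}\le Cn^{-\alpha}$. Given the outermost such circuit, the mean of $s_0$ is at least $\langle s_0\rangle_n^+$. This proves (II). $\square$

\section{Phases and QPTs}
The Proposition has the following consequences for the quantum chain.

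\textbf{Theorem.} \emph{(i) The energy $\varepsilon$ is continuously differentiable. The functions $m$, $M$ and $\nabla\varepsilon$ are H\"older continuous, with exponent $\alpha/(2+\alpha)$, on bounded sets of $(J,h)$.}

\emph{(ii) In the ground state of any ring or open chain,}
\begin{equation}
|\langle\hat\sigma_i^z\hat\sigma_j^z\rangle-M^2|\le2m+Cr^{-\alpha},\label{corr}
\end{equation}
\emph{if $i$ and $j$ are at distance at least $r$ from each other and from the ends.}

\emph{(iii) The N\'eel region $\{m>0\}$ is open, and $\varepsilon$ and $m$ are $C^\infty$ in it. There every $\hat H_n^\pm$ has a gap at least}
\begin{equation}
\Delta=c\,m^{1/(2\alpha)},\label{gap}
\end{equation}
\emph{and its connected $\hat\sigma^z$ correlations are at most $4e^{-\Delta|i-j|}$ in modulus.}

\emph{(iv) The paramagnetic region, where $m_n$ decays exponentially, is open. There $\varepsilon$ is $C^\infty$, and long even rings have a gap bounded below independently of their length.}

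\emph{(v) On the remaining closed critical set, which contains the boundaries of both regions, $c/n\le m_n\le Cn^{-\alpha}$.}

\emph{Proof.} We first show that, at all parameters,
\begin{equation}
|\langle s_0\rangle_n^\pm-(M\pm m)|\le Cn^{-\alpha}.\label{conv}
\end{equation}
Fix $N$ and $n'\ge n+2$, and let $D=\langle s_0\rangle_n^+-\langle s_0\rangle_{n'}^+\ge0$. In case (II), $D\le2m_n$. In case (I), take $\Lambda_{n'}$ with $+$ boundary and paint the $-$ clusters of $\partial\Lambda_n$. This bounds $D$ by twice the probability of a $-$ path from the origin to $\partial\Lambda_n$. Cover $\partial\Lambda_n$ by $Cn$ unit time segments. By (P4) and FKG, reaching a segment is at most $C$ times as likely as reaching a given site of it. Lemma 5(c) then gives $D\le Cne^{-\sqrt n}$. The other color is treated alike. Letting $N\to\infty$ and then $n'\to\infty$ yields Eq.~(\ref{conv}).

(i) A derivative of $\langle s_0\rangle_n^\pm$ in $J$ or $h$ is a covariance with a sum of size at most $Cn^2$. A change of the parameters by $\delta$ therefore changes $M\pm m$ by at most $Cn^{-\alpha}+Cn^2\delta$. Choose $n$ of order $\delta^{-1/(2+\alpha)}$. By a monotone coupling, the rate in Eq.~(\ref{conv}) also holds for $s_0s_1$, so the limiting bond correlations are H\"older continuous too. By the Hellmann--Feynman formula and (P2), the gradient of the ground-state energy per site of $\hat H_n^+$ converges uniformly to the mean bond correlation and $-M$. These are therefore the components of $\nabla\varepsilon$.

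(ii) Condition on the spins outside the boxes of half-size $\lfloor r/2\rfloor$ around $i$ and $j$. The two spins become independent. By (P2) and Eq.~(\ref{conv}), each has a mean within $m+Cr^{-\alpha}$ of $M$.

(iii) Openness follows from (i). Take the least $n$ for which the bound in (II) is below $m/2$. Since $m_n\ge m$ in the quantum chain, (II) fails for large $N$. Hence $\tau\ge\Delta$ in both orientations. In any rectangle with $+$ boundary, paint the $-$ cluster of $u$. If it misses $v$, the conditional probability of $s_v=-1$ is at most the unconditional one. Lemma 5(c) therefore gives
\begin{equation}
0\le\mathrm{Cov}(s_u,s_v)\le4e^{-\Delta\|u-v\|_\infty}.\label{cov}
\end{equation}
The functions $\sum_{u\in U}s_u\pm\prod_{u\in U}s_u$ are increasing, so FKG also gives
\begin{equation}
\Big|\mathrm{Cov}\Big(\prod_{u\in U}s_u,\prod_{v\in V}s_v\Big)\Big|\le\sum_{u\in U,\,v\in V}\mathrm{Cov}(s_u,s_v).\label{prod}
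\end{equation}
Let $N$, and then the duration of the rectangle, tend to infinity. In the ground state of each finite chain, every connected autocorrelation of a diagonal operator decays in imaginary time at rate at least $\Delta$. This state has strictly positive components by the Perron--Frobenius theorem, so diagonal operators generate all states from it. The gap is thus at least $\Delta$. The $-$ boundary is treated alike.

Smoothness follows by Lebowitz's argument \cite{Lebowitz}. Any $k$ points of diameter $R$ split into two groups at distance at least $R/k$. By Eqs.~(\ref{cov}) and (\ref{prod}), cumulants of local terms decay exponentially in their diameter. All derivatives of the free energy density and of $\langle s_0\rangle_n^\pm$ are therefore bounded, uniformly in $n$ and $N$ and locally uniformly in $(J,h)$.

(iv) We use a finite-size criterion of the kind known for monotone systems \cite{MO}. If the interior of $\Lambda_n$ is free and does not contain $v$, conditioning on $s_v$ shows $\mathrm{Cov}(s_0,s_v)\le m_n$. A boundary spin at a spatial end of $\Lambda_{n+1}$ acts as a field $\pm J/N$, so flipping it changes the mean of $s_0$ by at most $2Jm_n/N$. Flipping one at a temporal end changes it by at most $2m_n$. In a monotone coupling of the $\pm$ measures on $\Lambda_{2n+1}$, each site of $\partial\Lambda_{n+1}$ disagrees with probability at most $m_n$. Hence
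\begin{equation}
m_{2n+1}\le Cn\,m_n^2 .
\end{equation}
The numbers $x_n=3Cnm_n$ obey $x_{2n+1}\le x_n^2$. Since $m_n$ is nonincreasing, it decays exponentially exactly when some $x_n<1$. This condition is open and gives a locally uniform rate. Smoothness follows as in (iii), using periodic boxes.

On an even ring of length $L$, let $\eta(t)$ be the analog of $m_n$ for $\pm$ conditions at times $t$ and $-t$. The same coupling gives $\eta(t+t')\le2L\eta(t)\eta(t')$, and $\eta(L/2)\le m_{L/2}$. So $\eta$, which bounds the time correlations, decays at a rate bounded below for large $L$. The gap follows as in (iii).

(v) Here $m=0$, so Eq.~(\ref{conv}) gives the upper bound. The lower bound is the statement that $x_n\ge1$ for all $n$. $\square$

We now compare with the earlier proposals.

i) The jump reported in Ref.~\cite{Lajko} concerns $-\langle\hat\sigma_i^z\hat\sigma_j^z\rangle$ at distance $L/2-1$ on a ring, in the limit $L\to\infty$. At any transition point $m=0$. By Eq.~(\ref{corr}) and the continuity of $m$ and $M$, the limits from both sides equal $-M^2$, so there is no jump. Equation (\ref{gap}) shows in addition that the correlation length of a N\'eel state cannot diverge unless $m\to0$.

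ii) By (iii), no transition of any finite order occurs inside the N\'eel region. To the extent that the change of pattern found in Ref.~\cite{Yang} takes place there, it is a smooth crossover. Its location has a simple algebraic counterpart. The pattern matrix splits into Fourier blocks with characteristic equation $(\lambda^2-h^2)(\lambda-2J\cos k)=\lambda$. The patterns $\lambda_1$ and $\lambda_9$ are the two lowest roots at $k=\pi$, and for large $h$ these have an avoided crossing at $J\simeq h/2$.

iii) Since $m>0$ for $h=0$ and $J>1$ \cite{Pfeuty}, gapped N\'eel order survives a small longitudinal field for every $J>1$. For $J<1$, known results suffice to identify the phase. In a ferromagnet with arbitrary fields and pins, $\mathrm{Cov}(s_u,s_v)$ is at most the zero-field correlation (Corollary 1.3 of Ref.~\cite{DSS}), which decays exponentially for $J<1$ \cite{BG}. Flip the boundary spins one at a time as in (iv). At a temporal end, release the spin together with its column, so that by (P4) its effect is at most $C\,\mathrm{Cov}(s_0,s_v)$. It follows that the whole strip $J<1$ is paramagnetic, which excludes the second-order line placed there in Ref.~\cite{Bonfim}.

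iv) We have not proved that the critical set is a single curve, or that its exponents are those of the Ising class. Our $\alpha$ is far smaller than the expected value $1/8$.

\section{Summary}
For every coupling and longitudinal field, and every nonzero transverse field, the magnetizations of the antiferromagnetic Ising chain vary continuously. Its QPTs are neither of first nor of mixed order. The parameter plane consists of a gapped N\'eel region, a gapped paramagnetic region, and a critical set on which the boundary influence lies between two power laws. The ground-state energy is smooth outside this set.

\end{document}
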